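\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{u^\Lambda}
\newcommand{\vl}{v^\Lambda}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that first-passage geodesics cross every valid pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
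In first-passage percolation on $\Z^d$, a pattern is a condition on the passage times in a finite box, together with two vertices between which the box is to be crossed. Jacquet proved that, with probability exponentially close to one, all geodesics between two distant vertices cross a given valid pattern linearly many times. We give a short proof, which needs no moment assumption. Paths pay a small penalty for each crossing. A single resampling, made under an exponentially tilted measure, shows that this penalty raises the optimal cost by a linear amount.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Settings}

Let $d\ge2$, and write $|\cdot|$ for the $\ell^1$ norm on $\Z^d$. Each nearest-neighbour edge $e$ carries a passage time $T(e)\in[0,\infty)$. These times are independent with common law $F$. The time $T(\pi)$ of a path $\pi$ is the sum of the times of its edges, and $t(x,y)$ is the infimum of $T(\pi)$ over the paths from $x$ to $y$. The \emph{geodesics} from $x$ to $y$ are the self-avoiding paths that attain this infimum.

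Let $a$ and $b\le\infty$ be the infimum and the supremum of the support of $F$. As in \cite{VdBK}, $F$ is called \emph{useful} if
\[
a=0\text{ and }F(\{0\})<p_c,\qquad\text{or}\qquad a>0\text{ and }F(\{a\})<\vec p_c .
\]
Here $p_c$ and $\vec p_c$ are the thresholds of ordinary and oriented bond percolation on $\Z^d$. A useful law has $a<b$.

\subsection{Patterns}

An edge \emph{of} a set of vertices is an edge with both ends in the set. Consider a box $\Lambda=\prod_{i=1}^d\{0,\dots,L_i\}$. An \emph{external normal} at $w\in\Lambda$ is a vector $\xi\in\Z^d$ with $|\xi|=1$ and $w+\xi\notin\Lambda$. The vertices that have one form the boundary of $\Lambda$.

A \emph{pattern} $\mathfrak P=(\Lambda,\ul,\vl,\cA^\Lambda)$ consists of such a box, two distinct boundary vertices $\ul,\vl$ called its \emph{endpoints}, and an event $\cA^\Lambda$ determined by the times of the edges of $\Lambda$. A self-avoiding path \emph{takes the pattern in} $z+\Lambda$ if
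\begin{itemize}
\item it visits $z+\ul$ and $z+\vl$, in either order, and stays in $z+\Lambda$ between these visits, and
\item the environment $T$, translated by $-z$, belongs to $\cA^\Lambda$.
\end{itemize}
We write $N_T(\pi)$ for the number of $z\in\Z^d$ such that $\pi$ takes the pattern in $z+\Lambda$. This is the quantity $N^{\mathfrak P}(\pi)$ of \cite{J1}.

\begin{definition}[\cite{J1}]
The pattern is \emph{valid} if $\P(\cA^\Lambda)>0$ and if, in the case $b<\infty$, there are external normals $\xi$ at $\ul$ and $\zeta$ at $\vl$ with $\xi\ne\zeta$.
\end{definition}

The condition on the normals cannot simply be dropped; see Remark~1.3 in \cite{J1}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
If $F$ is useful and $\mathfrak P$ is valid, there are constants $\alpha,\beta_1,\beta_2>0$ such that, for every $x\in\Z^d$,
\[
\P\big(\text{some geodesic $\gamma$ from $0$ to $x$ has }N_T(\gamma)<\alpha|x|\big)\le\beta_1e^{-\beta_2|x|}.
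\]
\end{theorem}

Estimates of this type go back to van den Berg and Kesten \cite{VdBK}. To compare time constants, they showed that a chosen geodesic crosses one particular pattern linearly often in expectation. Other particular patterns were treated by Nakajima \cite{Nakajima}, to count geodesics, and by Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRAS}, to study geodesic lengths and shifted weights. Andjel and Vares \cite{AV} obtained an exponential bound, for all geodesics at once, for the pattern made of one edge with a large time.

Theorem~\ref{thm:main} is due to Jacquet. It is Theorem~1.4 of \cite{J1}, where it is also assumed that $\E\min(T_1^d,\dots,T_{2d}^d)<\infty$ for independent $T_i$ of law $F$. In \cite{J2} he removed this assumption by a second proof, which applies when the support is unbounded and relies on \cite{J1} for the bounded case. That paper also allows infinite passage times, which we do not consider.

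The contribution of this note is thus the proof. Its only inputs are the estimate \eqref{eq:vdbk} below, which is the standard consequence of usefulness, and Menger's theorem.

\subsection{Sketch of the proof}

\paragraph*{General idea.}
Add to the time of a path a small penalty $\theta$ for each pattern it takes, and let $X$ be the resulting increase of the optimal cost from $0$ to $x$. Every geodesic takes at least $X/\theta$ patterns, whereas a path $\Gamma$ that is optimal for the penalized cost takes at most $X/\theta$.

The path $\Gamma$ crosses of order $|x|$ typical balls. Resampling one of them forces, with probability bounded below, the new optimal path to take the pattern in that ball. This raises $X$ by at most a constant, so the resampling remains affordable when $\P$ is weighted by $e^{-X}$. Under the weighted measure, therefore, $\Gamma$ takes of order $|x|$ patterns on average, and $X$ has mean of order $|x|$. A weight $e^{-X}$ can produce such a mean only if $\E[e^{-X}]$ is exponentially small.

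\paragraph*{Modification.}
In the resampled ball we build a fast road and make all other edges slow. When the support is bounded, slow edges are not prohibitive, and a path may use only part of the road. We therefore put copies of the pattern all along the road, so that any part long enough to matter contains one.

\paragraph*{Comparison with the proofs in \cite{J1} and \cite{J2}.}
Both proofs compare a selected path before and after the resampling, and must show that the selection is stable. In \cite{J1} this leads to associated geodesics, concentric annuli and, in the bounded case, a two-step modification in four nested balls. That proof also calls on the shape theorem, a tail bound for geodesic lengths, the theorem of \cite{AV}, domination by product measures and a final renormalization. None of this is needed here. We track only the number $X$, and the optimal path may change completely when the ball is resampled.

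\paragraph*{Borrowed ideas.}
Resampling a box crossed by a geodesic so as to create a fast path is the method of \cite{VdBK}. Penalized paths appear in \cite{AV} and \cite{J2}, where taking the pattern is forbidden rather than charged. Studying geodesics through a small perturbation of the cost goes back to Hammersley and Welsh \cite{HW}; see also \cite{Bates,KRAS}. Comparing $\E[Xe^{-X}]$ with $\E[e^{-X}]$ is in the spirit of Herbst's argument \cite{BLM}. The two disjoint paths of Section~\ref{sec:unbounded} and the arms along external normals of Section~\ref{sec:bounded} are adapted from Appendices~A and~B of \cite{J1}.

\subsection{Reduction}

From now on $F$ is useful and $\mathfrak P$ is valid. For $\theta>0$ and $x\in\Z^d$, put
\[
\Phi(T)=\inf_\pi\big\{T(\pi)+\theta N_T(\pi)\big\},\qquad X=X(T)=\Phi(T)-t(0,x)\ge0,
\]
where $\pi$ ranges over the self-avoiding paths from $0$ to $x$.

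\begin{prop}\label{prop:main}
There are constants $\theta,c,C>0$ such that $\E[e^{-X}]\le Ce^{-c|x|}$ for every $x\in\Z^d$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every geodesic $\gamma$ from $0$ to $x$ satisfies $X\le\theta N_T(\gamma)$. Take $\alpha=c/(2\theta)$. By Markov's inequality, the probability in the theorem is at most $\P(X<c|x|/2)\le Ce^{-c|x|/2}$.
\end{proof}

\begin{remk}
The same bound applies to paths that are not geodesics. Outside an event of probability at most $Ce^{-c|x|/2}$, every self-avoiding path $\pi$ from $0$ to $x$ with $N_T(\pi)\le\alpha|x|/2$ has $T(\pi)\ge t(0,x)+c|x|/4$.
\end{remk}

\subsection{Some tools and notations}

An \emph{environment} is a family of passage times with values in the support of $F$. We write $|\pi|$ for the number of steps of a path, and $\pi_{p,q}$ for its portion between $p$ and $q$. The ball $B(z,r)$ is $\{y\in\Z^d:|y-z|\le r\}$, and $\partial B(z,r)=\{y\in\Z^d:|y-z|=r\}$ for integer $r$. The numbers of vertices and edges of a set $A$ are $|A|_v$ and $|A|_e$. We set $D=L_1+\dots+L_d$.

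A path is \emph{monotone} if no two of its steps are opposite, or equivalently if its length equals the distance between its ends. A monotone path between two vertices of a box stays in the box. Any two vertices of $B(0,r)$ are joined by some monotone path inside $B(0,r)$: make first the steps that bring a coordinate closer to $0$, then the others.

By Lemma~5.5 of \cite{VdBK}, since $F$ is useful there are $\delta,\kappa>0$ such that
\begin{equation}\label{eq:vdbk}
\P\big(t(u,v)\le(a+\delta)|u-v|\big)\le e^{-\kappa|u-v|}\qquad\text{for all }u,v\in\Z^d .
\end{equation}
No moment condition is involved, because it suffices to apply that lemma to the times $\min(T(e),a+1)$.

By \eqref{eq:vdbk} and the Borel--Cantelli lemma, almost surely all the sets $\{y:t(0,y)\le r\}$ are finite. Only finitely many self-avoiding paths from $0$ then have time at most $r$, so the infimum defining $\Phi$ is attained. Let $\Gamma=\Gamma(T)$ be the first minimizer in a fixed enumeration of paths. Since $T(\Gamma)\ge t(0,x)$,
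\begin{equation}\label{eq:NX}
\theta N_T(\Gamma)\le X .
\end{equation}

\section{Proof of Proposition~\ref{prop:main}}

\subsection{Resampling under the tilted measure}

\paragraph*{Constants.}
Fix $\nu_0>a$ such that $F([\nu_0,\infty))>0$ and such that the event
\[
\cA_0=\cA^\Lambda\cap\{T(e)\le\nu_0\text{ for every edge $e$ of }\Lambda\}
\]
has positive probability. For each integer $R\ge1$, fix $\nu=\nu(R)\ge\nu_0$ such that
\[
F([\nu,\infty))>0\qquad\text{and}\qquad F((\nu,\infty))\le e^{-R}.
\]
If $b$ is an atom of $F$, take $\nu_0=\nu=b$. Otherwise, all these conditions hold when the levels increase far enough towards $b$. We write $B=B(0,R)$ and $B_z=B(z,R)$.

\paragraph*{Typical vertices.}
A vertex $z$ is \emph{typical} if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} every path in $B_z$ from $z$ to $\partial B_z$ has time at least $(a+\delta)R$, and
\item\label{T2} every edge of $B_z$ has time at most $\nu$.
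\end{enumerate}
The following lemma is proved in Section~\ref{sec:typical}.

\begin{lemma}\label{lem:typical}
Let $R$ be large enough, and let $x$ be such that $k=\lfloor|x|/(2R+1)\rfloor-1$ is positive. With probability at least $1-e^{-k}$, every self-avoiding path from $0$ to $x$ visits at least $k/2$ typical vertices $z$ with $0,x\notin B_z$.
\end{lemma}

\paragraph*{Modification argument.}
A path $\pi'$ is a \emph{$B_z$-variant} of $\pi$ if it has the same ends as $\pi$ and each of its edges is an edge of $\pi$ or of $B_z$. It need not be self-avoiding. The next lemma contains all the geometry. It is proved in Section~\ref{sec:unbounded} when $b=\infty$ and in Section~\ref{sec:bounded} when $b<\infty$.

\begin{lemma}\label{lem:road}
For infinitely many $R$ there exist $\eta>0$ and events $\cB_{u,v}$, indexed by the pairs of distinct $u,v\in\partial B$, with the following properties. Each $\cB_{u,v}$ has positive probability and is determined by the edges of $B$. If $T$ and $T^*$ are environments that differ only on edges of $B$, with $T\le\nu$ on these edges and $T^*\in\cB_{u,v}$, then:
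\begin{enumerate}[label=(\roman*)]
\item some path in $B$ from $u$ to $v$ has $T^*$-time at most $(2a+\delta)R$;
\item if a self-avoiding path $\pi$ has both ends outside $B$ and, in $T^*$, takes the pattern in no translate of $\Lambda$ contained in $B$, then it has a $B$-variant $\pi'$ such that
\[
T^*(\pi')\le T^*(\pi)-\eta\qquad\text{or}\qquad T(\pi')\le T^*(\pi)+\delta R/2 .
\]
\end{enumerate}
\end{lemma}

In words, (ii) says that a path avoiding the pattern either can be improved locally or gains little from the modification.

\paragraph*{Choice of the penalty.}
Fix $R$ for which both lemmas hold. Let $K$ be the number of translates of $\Lambda$ that meet $B$, and fix $\theta>0$ with
\begin{equation}\label{eq:theta}
\theta K<\min(\eta,\delta R/4).
\end{equation}
The constants $C_1,C_2$ below depend on these choices, but not on $x$ or $z$.

\begin{lemma}\label{lem:variant}
Let $T_1,T_2$ be environments that differ only on edges of $B_z$. Let $\pi$ be a self-avoiding path from $0$ to $x$, and let $\pi'$ be a $B_z$-variant of $\pi$. Then
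\[
\Phi(T_2)\le T_2(\pi')+\theta N_{T_1}(\pi)+\theta K .
\]
\end{lemma}

\begin{proof}
Erasing loops, we may assume that $\pi'$ is self-avoiding. Suppose that, in $T_2$, it takes the pattern in a translate of $\Lambda$ disjoint from $B_z$. Its portion between the two endpoints consists of edges of the self-avoiding path $\pi$, so it is a portion of $\pi$. As $T_1=T_2$ on this translate, $\pi$ takes the pattern there in $T_1$. Hence $N_{T_2}(\pi')\le N_{T_1}(\pi)+K$.
\end{proof}

For each $z$ with $0,x\notin B_z$, define the events
\begin{align*}
\cO_z&=\{\text{$z$ is typical and $\Gamma$ visits $z$}\},\\
\cV_z&=\{\text{$\Gamma$ takes the pattern in a translate of $\Lambda$ contained in $B_z$}\}.
\end{align*}

\begin{lemma}\label{lem:resample}
There is a constant $C_1$ such that $\E[e^{-X}\one_{\cO_z}]\le C_1\E[e^{-X}\one_{\cV_z}]$ whenever $0,x\notin B_z$.
\end{lemma}

\begin{proof}
Obtain $T^*$ from $T$ by resampling the edges of $B_z$ independently, so that $T^*$ has the law of $T$. Suppose that $T\in\cO_z$, and let $u$ and $v$ be the first and last vertices of $\Gamma=\Gamma(T)$ in $B_z$. They are distinct and lie on $\partial B_z$. Given $T$, the probability that $T^*$ belongs to the translate by $z$ of $\cB_{u-z,v-z}$ is at least $\rho$, where $\rho>0$ is the smallest of the probabilities of the finitely many events of Lemma~\ref{lem:road}. We claim that, when this happens,
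\begin{equation}\label{eq:claim}
X(T^*)\le X(T)+\nu|B|_e\qquad\text{and}\qquad T^*\in\cV_z .
\end{equation}
The claim gives $\E[e^{-X(T^*)}\one_{\{T^*\in\cV_z\}}]\ge\rho e^{-\nu|B|_e}\,\E[e^{-X(T)}\one_{\{T\in\cO_z\}}]$, which is the lemma.

Applying \ref{T1} on both sides of $z$, we get $T(\Gamma_{u,v})\ge2(a+\delta)R$. Replace $\Gamma_{u,v}$ by the path of Lemma~\ref{lem:road}(i). The rest of $\Gamma$ contains no edge of $B_z$, so the resulting variant has $T^*$-time at most $T(\Gamma)-\delta R$. By Lemma~\ref{lem:variant},
\begin{equation}\label{eq:gain}
\Phi(T^*)\le\Phi(T)-\delta R+\theta K .
\end{equation}
In particular $\Phi(T^*)\le\Phi(T)$. By \ref{T2}, the resampling lowers $t(0,x)$ by at most $\nu|B|_e$. This proves the first half of \eqref{eq:claim}.

Suppose now that $T^*\notin\cV_z$. Lemma~\ref{lem:road}(ii) applies to $\pi=\Gamma(T^*)$ and provides a variant $\pi'$. We use Lemma~\ref{lem:variant} with $T_1=T^*$. If the first alternative of (ii) holds, take $T_2=T^*$ to get
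\[
\Phi(T^*)\le\Phi(T^*)-\eta+\theta K .
\]
If the second holds, take $T_2=T$ and use \eqref{eq:gain} to get
\[
\Phi(T)\le\Phi(T^*)+\delta R/2+\theta K\le\Phi(T)-\delta R/2+2\theta K .
\]
Both contradict \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $M=\sum_z\one_{\cO_z}$, where $z$ ranges over the vertices with $0,x\notin B_z$. A translate of $\Lambda$ lies in at most $|B|_v$ of the balls $B_z$. Thus $\sum_z\one_{\cV_z}\le|B|_vX/\theta$ by \eqref{eq:NX}. Summing Lemma~\ref{lem:resample} over $z$ gives a constant $C_2\ge1$ such that
\begin{equation}\label{eq:tilt}
\E[Me^{-X}]\le C_2\,\E[Xe^{-X}].
\end{equation}
Let $k$ be as in Lemma~\ref{lem:typical}, and put $s=k/(4C_2)$ and $Z=\E[e^{-X}]$. We may assume that $|x|$ is so large that $s\ge1$. Then $re^{-r}\le se^{-r}+se^{-s}$ for all $r\ge0$, as one sees by treating $r\le s$ and $r\ge s$ separately. Moreover $\P(M<k/2)\le e^{-k}$ by Lemma~\ref{lem:typical}. Hence \eqref{eq:tilt} yields
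\[
\frac k2\,(Z-e^{-k})\le\E[Me^{-X}]\le C_2s\,(Z+e^{-s})=\frac k4\,(Z+e^{-s}).
\]
Therefore $Z\le2e^{-k}+e^{-s}\le3e^{-s}$, and $s$ grows linearly with $|x|$.
\end{proof}

\subsection{Typical vertices visited by paths}\label{sec:typical}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
This is a standard Peierls argument. Whether $z$ is typical depends only on the edges of $B_z$. By \eqref{eq:vdbk} and the choice of $\nu$, it fails to be typical with probability at most
\[
p_R=(2R+1)^d\big(e^{-\kappa R}+de^{-R}\big).
\]

Given a self-avoiding path from $0$ to $x$, let $z_0=0$. For $0\le i<k$, let $z_{i+1}$ be the vertex that follows the last visit of the path to $B(z_i,2R)$. This is well defined: $|z_{i+1}-z_i|=2R+1$ at each stage, so $|x-z_i|>2R$ for all $i\le k$. The points $z_0,\dots,z_k$ are at mutual distances greater than $2R$. Hence the balls $B_{z_1},\dots,B_{z_k}$ are disjoint and contain neither $0$ nor $x$.

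There are at most $(4R+3)^{dk}$ possible sequences $(z_1,\dots,z_k)$. For a fixed one, by independence, at least half of its terms fail to be typical with probability at most $2^kp_R^{k/2}$. It remains to take $R$ so large that $2(4R+3)^dp_R^{1/2}\le e^{-1}$.
\end{proof}

\section{Unbounded case}\label{sec:unbounded}

We prove Lemma~\ref{lem:road} when $b=\infty$. Let $Q=\prod_{i=1}^d\{-1,\dots,L_i+1\}$, and take $R$ large, in particular so that $Q\subset B(0,R-1)$.

\paragraph*{Construction of the road.}
Two distinct vertices of the same norm $r\ge2$ have distinct neighbours of norm $r-1$. Indeed, either one of them has at least two such neighbours, or they lie on different coordinate half-axes. We can therefore run disjoint paths from $u$ and $v$ along which the norm decreases at each step. Stop each of them when it first meets $Q$. They end at distinct vertices $p,q$ of $Q\setminus\Lambda$.

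The graph $Q\setminus\Lambda$ is $2$-connected. For $d=2$ it is a cycle. For $d\ge3$ it is the union of the faces of $Q$, which are $2$-connected, and two non-opposite faces share at least two vertices. Choose neighbours $p'$ of $\ul$ and $q'$ of $\vl$ in $Q\setminus\Lambda$. They are distinct, since a vertex outside a box has at most one neighbour in it. By Menger's theorem \cite[Theorem~3.3.1]{Diestel}, any two pairs of vertices in a $2$-connected graph are joined, in some matching, by two disjoint paths. We apply this to $\{p,q\}$ and $\{p',q'\}$.

Altogether we obtain two disjoint self-avoiding paths from $\{u,v\}$ to $\{\ul,\vl\}$, each of length at most $R+|Q|_v$. They meet $\partial B$ only at their first vertices and $\Lambda$ only at their last. Let $S$ be the graph formed by these two paths and all the edges of $\Lambda$. Let $\cB_{u,v}$ be the event that
\begin{itemize}
\item $\cA_0$ occurs;
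\item the edges of the two paths have time at most $a+\delta/4$;
\item all other edges of $B$, called \emph{walls}, have time at least $\nu|B|_e$.
\end{itemize}
It has positive probability because $b=\infty$.

\paragraph*{Consequences of the modification.}
There is a path in $S$ from $u$ to $v$ with $T^*$-time at most $2(R+|Q|_v)(a+\delta/4)+D\nu_0$. This gives (i) for large $R$.

Let $\pi$ be as in (ii). If it uses a wall, or if it uses no edge of $B$, then $T(\pi)\le T^*(\pi)$ and we take $\pi'=\pi$. Otherwise, consider a maximal portion of $\pi$ made of edges of $B$. It lies in $S$ and joins two distinct vertices of $\partial B$, which must be $u$ and $v$. But a self-avoiding path in $S$ between $u$ and $v$ takes the pattern in $\Lambda$, so this case does not occur. Thus (ii) holds, with any $\eta>0$. \qed

\section{Bounded case}\label{sec:bounded}

We prove Lemma~\ref{lem:road} when $b<\infty$. For a large integer $\ell$, set
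\[
R=\ell^3,\qquad W=\ell^{5/2},\qquad\eta=(\nu_0-a)/2 .
\]
The constants in $O(\cdot)$, and the lower bounds required of $\ell$, depend only on $d$, $F$, $\mathfrak P$, $\delta$ and $\nu_0$. We assume in particular that $1/\ell\le\eta$.

\subsection{Monotone tiles}

Let $\xi\ne\zeta$ be external normals at $\ul$ and $\vl$. The \emph{jog} is the path that goes straight from $\ul+\ell\xi$ to $\ul$, follows a fixed monotone path to $\vl$, and goes straight on to $\vl+\ell\zeta$. Its two straight parts are its \emph{arms}. It has at most $2\ell+D\le3\ell$ steps.

The jog is monotone. Indeed, its arms have steps $-\xi$ and $\zeta$, which are not opposite. Its middle part has no step $\xi$ or $-\zeta$, because $\ul$ is extreme in $\Lambda$ in the direction $\xi$ and $\vl$ is extreme in the direction $\zeta$.

Consequently, for each $f\in\Z^d$ with $|f|=1$, the jog or its reversal has no step $-f$. The \emph{tile of direction $f$} consists of $\ell^2$ steps $f$, then the steps of that version of the jog, then $\ell^2$ more steps $f$. Every tile is monotone.

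\subsection{Construction of the road}

Choose distinct points $u',v'$ of $2\ell^2\Z^d\cap B(0,R-2W)$ within distance $O(W)$ of $u$ and $v$ respectively. Join them, inside $B(0,R-2W)$, by a monotone path of the lattice $2\ell^2\Z^d$. This \emph{coarse path} has at most $\ell$ steps. Starting from $u'$, concatenate one tile for each of its steps, with the direction of that step, and call the resulting path $H$. Each jog of $H$ comes with a translate of $\Lambda$, which we call a \emph{cell}. The \emph{road} $S$ is the graph formed by $H$ and all the edges of the cells.

The jogs have total length at most $3\ell^2$, and deleting their steps from $H$ gives back the coarse path. Hence $S\subset B(0,R-W)$, and $H$ ends within distance $O(W)$ of $v$.

\begin{lemma}\label{lem:H}
A portion of $H$ with $s$ steps is monotone if $s\le\ell^2$. For every $s$, its ends are at distance at least $(1-9/\ell)s$.
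\end{lemma}

\begin{proof}
No two steps outside the jogs are opposite. If $s\le\ell^2$, the portion either has no step in a jog or lies in a single tile, so it is monotone. If $s>\ell^2$, it meets at most $1+s/(2\ell^2)\le3s/(2\ell^2)$ jogs, and so has at most $9s/(2\ell)$ steps in jogs. Each of these makes the distance between the ends fall short of $s$ by at most $2$.
\end{proof}

Since $\ell$ is large compared with $D$, the lemma shows that $H$ is self-avoiding, that the cells are disjoint, and that each cell meets $H$ only along the middle part of its own jog. Let $\cB_{u,v}$ be the event that
\begin{itemize}
\item in each cell, the corresponding translate of $\cA_0$ occurs;
\item the edges of $H$ that are not edges of a cell, called \emph{fast}, have time at most $a+1/\ell$;
\item all other edges of $B$, called \emph{walls}, have time at least $\nu$.
\end{itemize}
These conditions concern disjoint sets of edges, so $\P(\cB_{u,v})>0$.

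\subsection{Consequences of the modification}

Let $T$ and $T^*$ be as in Lemma~\ref{lem:road}. Then $T^*\le\nu_0$ on the edges of $S$, and $T\le T^*$ on all other edges. For vertices $p,q$ of $S$, let $t_S(p,q)$ be the least $T^*$-time of a path in $S$ from $p$ to $q$.

\begin{lemma}\label{lem:S}
For all vertices $p,q$ of $S$,
\begin{equation}\label{eq:tS}
t_S(p,q)\le a|p-q|+O\big(1+|p-q|/\ell\big).
\end{equation}
If $|p-q|<\ell/3$, then $S$ contains a monotone path from $p$ to $q$.
\end{lemma}

\begin{proof}
Let $\bar p=p$ if $p$ is on $H$. Otherwise, let $\bar p$ be a vertex of $H$ in the cell of $p$. Define $\bar q$ likewise, and let $s$ be the number of steps of $H$ between $\bar p$ and $\bar q$. By Lemma~\ref{lem:H},
\begin{equation}\label{eq:s}
(1-9/\ell)s\le|p-q|+2D .
\end{equation}
Going from $p$ to $\bar p$, along $H$ to $\bar q$, and then to $q$ takes at most $s$ fast edges and at most $D(3+s/(2\ell^2))$ edges of cells. Thus $t_S(p,q)\le as+O(1+s/\ell)$, and \eqref{eq:tS} follows from \eqref{eq:s}.

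If $|p-q|<\ell/3$, then $s<\ell$ by \eqref{eq:s}. If both vertices are on $H$, the portion of $H$ between them is monotone by Lemma~\ref{lem:H}. Otherwise one of them, say $p$, is in a cell, and $q$ is in the same cell or on one of its arms. In the first case, any monotone path will do. In the second, take a monotone path from $p$ to the foot of the arm and continue along the arm. This is monotone because the arm follows an external normal.
\end{proof}

The next lemma says that leaving the road and rejoining it always wastes time.

\begin{lemma}\label{lem:detour}
Let $\sigma$ be a path between distinct vertices $p,q$ of $S$ that uses no edge of $S$. Then $t_S(p,q)\le T^*(\sigma)-\eta$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ leaves $B$. As $p\in B(0,R-W)$, it uses at least $W$ walls, so
\[
T^*(\sigma)\ge a|p-q|+(\nu_0-a)W .
\]
Since $|p-q|\le2\ell^3$, the error term in \eqref{eq:tS} is $O(\ell^2)$. This is negligible compared with $W$, and the result follows.

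Suppose now that $\sigma$ stays in $B$. It uses only walls, so
\[
T^*(\sigma)\ge\nu_0|\sigma|\ge\nu_0|p-q| .
\]
If $|p-q|\ge\ell/3$, the result follows from \eqref{eq:tS} because $\nu_0>a$. Otherwise $S$ contains a monotone path from $p$ to $q$, whose edges all have time at most $\nu_0$. If one of these edges is fast, the path has time at most $\nu_0|p-q|-\eta$, and we are done. If none is, then $p$ and $q$ lie in the same cell. In that case $\sigma$, which uses no edge of the cell, is not monotone. Hence $T^*(\sigma)\ge\nu_0|p-q|+\nu_0\ge t_S(p,q)+\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:road} in the bounded case]
By \eqref{eq:tS}, the ends of $H$ are joined in $S$ in time at most $2aR+O(\ell^2)$. They can be connected to $u$ and $v$ inside $B$ by $O(W)$ edges, each of time at most $b$. The total is $2aR+O(W)$, which gives (i) for large $\ell$.

Let $\pi$ be as in (ii). If it does not meet $S$, then $T(\pi)\le T^*(\pi)$ and we take $\pi'=\pi$. Otherwise, let $y$ and $w$ be its first and last vertices in $S$.

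If $\pi_{y,w}$ uses an edge outside $S$, it contains a portion $\sigma$ as in Lemma~\ref{lem:detour}. Replacing $\sigma$ by an optimal path in $S$ gives a $B$-variant with $T^*(\pi')\le T^*(\pi)-\eta$.

In the remaining case $\pi_{y,w}$ is a self-avoiding path in $S$. Each cell is attached to the rest of $S$ by two cut edges, one at each endpoint. If $\pi_{y,w}$ visited both endpoints of a cell, it would stay in the cell between these visits and take the pattern there, which is excluded. So $\pi_{y,w}$ crosses no cell. It is therefore confined to at most two consecutive tiles and their cells, and $|y-w|=O(\ell^2)$. Let $\pi'$ be obtained from $\pi$ by replacing $\pi_{y,w}$ with a monotone path in $B$. The rest of $\pi$ has no edge in $S$, so $T\le T^*$ along it. For large $\ell$ we conclude that
\[
T(\pi')\le T^*(\pi)+b\,|y-w|\le T^*(\pi)+\delta R/2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

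\bibitem{AV}
E.~D. Andjel and M.~E. Vares.
\newblock First passage percolation and escape strategies.
\newblock {\em Random Structures and Algorithms}, 47(3):414--423, 2015.

\bibitem{Bates}
E.~Bates.
\newblock Empirical measures, geodesic lengths, and a variational formula in first-passage percolation.
\newblock arXiv:2006.12580.

\bibitem{VdBK}
J.~van~den Berg and H.~Kesten.
\newblock Inequalities for the time constant in first-passage percolation.
\newblock {\em The Annals of Applied Probability}, 3(1):56--80, 1993.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, 2013.

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, fifth edition, 2017.

\bibitem{HW}
J.~M. Hammersley and D.~J.~A. Welsh.
\newblock First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory.
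\newblock In {\em Bernoulli 1713, Bayes 1763, Laplace 1813}, pages 61--110. Springer, 1965.

\bibitem{J1}
A.~Jacquet.
\newblock Geodesics in first-passage percolation cross any pattern.
\newblock arXiv:2204.02021.

\bibitem{J2}
A.~Jacquet.
\newblock Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times.
\newblock arXiv:2310.04091.

\bibitem{KRAS}
A.~Krishnan, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen.
\newblock Geodesic length and shifted weights in first-passage percolation.
\newblock arXiv:2101.12324.

\bibitem{Nakajima}
S.~Nakajima.
\newblock On properties of optimal paths in first-passage percolation.
\newblock {\em Journal of Statistical Physics}, 174(2):259--275, 2019.

\end{thebibliography}

\end{document}
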